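\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LB}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}[2]{\mathrm{D}_\phi(#1\,\|\,#2)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\esssup}{ess\,sup}

\title{An Elementary Proof of the Optimal Bounds between\\
$f$-Divergences and Integral Probability Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

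\begin{document}
\maketitle

\begin{abstract}
Agrawal and Horel showed that the best lower bound on an $f$-divergence in terms
of an integral probability metric has a generalized cumulant generating function
as its convex conjugate. Their proof rests on Fenchel duality in locally convex
spaces and on the theory of convex integral functionals. We give a short proof
in which these are replaced by the connectedness of the real line and the
monotone convergence theorem. It covers unbounded functions, singular measures
and non-smooth divergences at once, under weaker hypotheses, and it uses no
topology on measures or functions. We also correct the statement in a degenerate
case in which the metric is infinite.
\end{abstract}

\section{Introduction}

Many arguments in statistics and learning theory turn a bound on a divergence
into a bound on a difference of expectations. For the Kullback--Leibler
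divergence and, say, a bounded function $g$, this step is governed by the Gibbs
variational principle
\begin{equation}\label{eq:gibbs}
  \sup_\mu\bigl\{t\bigl(\mu(g)-\nu(g)\bigr)-\mathrm{D}(\mu\,\|\,\nu)\bigr\}
  =\log\nu\bigl(e^{t(g-\nu(g))}\bigr),
\end{equation}
where $\mu$ ranges over probability measures and $\mu(g)=\int g\,d\mu$. Upper
bounds on the right-hand side that are uniform over a class $\G$ therefore give
lower bounds on the divergence in terms of the integral probability metric (IPM)
\[
  d_\G(\mu,\nu)=\sup_{g\in\G}|\mu(g)-\nu(g)|.
\]
Pinsker's inequality follows from Hoeffding's lemma in this way.

Agrawal and Horel \cite{AH21} extended this picture to all
$\phi$-divergences.\footnote{Like them, we write $\phi$ for the function
defining an $f$-divergence. Our references to \cite{AH21} are to the arXiv text
in which statements are numbered by subsection.} Their main result identifies
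the convex conjugate of the optimal lower bound with a generalized cumulant
generating function, defined by a minimization over one real parameter
$\lambda$. They state it for one function and one reference measure
(Theorem~5.1.11), for classes of both (Theorem~6.2.2), and for an unrestricted
reference measure (Theorem~6.2.9). To prove it, they compute the conjugate of the
divergence on a space of signed measures, establish lower semicontinuity on that
space, and apply Fenchel duality to impose unit mass. Since the conclusion
concerns two functions of one real variable, it is natural to ask:
\begin{center}
  \emph{can the optimal bound be derived, in full generality,\\
  without infinite-dimensional convex analysis?}
\end{center}

We show that it can. To each non-negative measure we attach a line in the
variable $\lambda$, which rises, falls or is horizontal according as the mass of
the measure is above, below or equal to $1$. Let $S$ be the supremum of the
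heights of the horizontal lines. A rising and a falling line cannot both exceed
$S$ at the same point, since the two measures could then be mixed into a
probability measure that does better than $S$. As $\R$ is connected, there is a
point at which no line exceeds $S$. This point is the optimal $\lambda$. The
paper contains the following:
\begin{itemize}
  \item a proof, by this argument, of the analogue of \eqref{eq:gibbs} for every
    $\phi$-divergence (Proposition~\ref{prop:main}). This is the only
    substantial step.
  \item a derivation from it of all three forms of the result of \cite{AH21}
    (Theorems~\ref{thm:single}, \ref{thm:class} and~\ref{thm:all}), mostly by
    exchanging suprema.
  \item a small correction. One equality in \cite[Theorem~6.2.2]{AH21} can fail
    if the IPM is infinite on a pair with finite divergence
    (Example~\ref{ex:infinite}). We prove it as stated outside this case, and
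    prove a corrected form that always holds.
\end{itemize}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim}
fixes the setting. Section~\ref{sec:single} treats a single function and
Section~\ref{sec:ipm} treats IPMs. Section~\ref{sec:discussion} compares the
proof with the original one.

\section{Related work}\label{sec:related}

\paragraph{Generalized Gibbs principles.}
For absolutely continuous measures, the identity in
Proposition~\ref{prop:main} is the dual representation of the optimized
certainty equivalent, obtained through Lagrangian duality by Ben-Tal and
Teboulle \cite{BT87,BT07}. A version for bounded functions appears in
\cite{BDKPR22}. That restricting to probability measures improves variational
formulas for divergences was observed in \cite{RRGP12}. The general identity,
with singular parts, is \cite[Proposition~4.3.2]{AH21}, and Terj\'ek \cite{T21}
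gave a version for Lipschitz functions on a compact metric space. Both work with
spaces of measures and functions in duality.

\paragraph{Other approaches to duality.}
Csisz\'ar and Mat\'u\v{s} \cite{CM12} study moment constraints through a
finite-dimensional value function, for densities and strictly convex integrands.
Kuhn, Shafiee and Wiesemann \cite[Section~4]{KSW25} treat the closely related
problem of maximizing an expectation over a divergence ball. Shekhar and Agrawal
\cite{SA26} obtain dual formulas on a cube by discretizing, applying
finite-dimensional duality and passing to the limit. Westerhout and Nguyen
\cite{WN26} characterize the optimal density in the absolutely continuous
problem, and determine when there is one. Closest to ours in aim is the work of
Zhang, Yang and Gao \cite{ZYG22}, who reduce duality for Wasserstein balls to
one-dimensional convex analysis and an interchange of supremum and integral.

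\paragraph{Origin of the ingredients.}
The plan of finding a multiplier for the mass constraint and then maximizing
under the integral is classical. Our choice of multiplier is a form of Helly's
one-step extension argument, familiar from the proof of the Hahn--Banach
theorem. Choosing the best of the first $n$ points of a dense sequence is a
standard device in measurable selection, and gives the small part of
Rockafellar's theory \cite{R76} that is needed here. The test measures
$\nu+n\sigma$ come from the proof of \cite[Proposition~4.2.6]{AH21}, and the
mixture in Theorem~\ref{thm:all} from that of \cite[Theorem~6.2.9]{AH21}. Our
contribution is to show that these elementary devices alone prove the general
theorem. No result from the works cited in this section is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measure theory}

All measures are finite and defined on one measurable space
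$(\Omega,\mathcal F)$. We fix a vector space $X$ of signed measures, and write
$X^+$ for its non-negative elements and $X^1$ for its probability measures. Let
\[
  \Xi=\{A\in\mathcal F : |\mu|(A)=0\text{ for all }\mu\in X\}.
\]
A measurable function $g:\Omega\to\R$ is \emph{$X$-integrable} if
$|\mu|(|g|)<\infty$ for all $\mu\in X$. We use the convention $0\cdot\infty=0$.

\begin{definition}[Admissibility]\label{def:admissible}
A measure $\nu\in X^1$ is \emph{admissible} if:
\begin{enumerate}
  \item[(A1)] $r\nu\in X$ for every measurable function $r$ taking finitely many
    real values;
  \item[(A2)] for every $A\in\mathcal F\setminus\Xi$ there is a non-zero
    $\sigma\in X^+$ with $\sigma(\Omega\setminus A)=0$.
\end{enumerate}
\end{definition}

\begin{remark}
The hypothesis in \cite{AH21} is that $g\in Y$ for a \emph{$\nu$-decomposable}
pair $(X,Y)$. By \cite[Definition~4.2.1]{AH21}, this requires (A2), (A1) for all
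bounded $r$, and $X$-integrability of the functions in $Y$, along with further
conditions on $Y$. Our setting therefore contains theirs. For example, if $X$
consists of all measures integrating a given class of functions, then every
$\nu\in X^1$ is admissible.
\end{remark}

\subsection{Convex analysis}

For $f:\R\to[0,\infty]$, let $\dom f=\{x:f(x)<\infty\}$ and
$f^\star(y)=\sup_x\{xy-f(x)\}$. Conjugation reverses inequalities, and
$f^{\star\star}\le f$. We use two textbook facts about convex functions of one
variable \cite[Theorems~10.1 and~12.2]{R70}: if $f$ is convex, then it is
continuous on the interior of $\dom f$, and $f^{\star\star}(x)=f(x)$ if and only
if $f$ is lower semicontinuous at $x$.

\subsection{\texorpdfstring{$\phi$}{phi}-divergences}

Let $\phi:\R\to[0,\infty]$ be convex, finite near $1$ and infinite on
$(-\infty,0)$, with $\phi(1)=0$. These are the standing assumptions of
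\cite[Sections~5 and~6]{AH21}, less lower semicontinuity. Put
\[
  \psi(x)=\phi(1+x),\qquad
  c=\phi'(\infty)=\lim_{x\to\infty}\psi(x)/x\in[0,\infty].
\]
Then $\psi^\star\ge0$, and $\psi^\star(y)=\infty$ for $y>c$. Since $\psi$ is
convex and $\psi(0)=0$,
\begin{equation}\label{eq:psi}
  \psi(ax)\le a\psi(x)\quad(0<a\le1,\ x\in\R),\qquad
  \psi(x)\le cx\quad(x\ge0).
\end{equation}

\begin{definition}[$\phi$-divergence]
For a non-negative measure $\mu$ and a probability measure $\nu$, write the
Lebesgue decomposition as $\mu=(1+u)\nu+\mu_s$, where $u\ge-1$ and
$\mu_s\perp\nu$. Then
\[
  \di\mu\nu=\nu\bigl(\psi(u)\bigr)+c\,\mu_s(\Omega)\in[0,\infty].
\]
\end{definition}

The pair $(u,\mu_s)$ depends affinely on $\mu$, so $\di\mu\nu$ is convex in
$\mu$. It vanishes at $\mu=\nu$.

\section{Optimal bounds for one function and one reference measure}
\label{sec:single}

In this section, $\nu\in X^1$ is admissible and $g$ is $X$-integrable.

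\subsection{The cumulant generating function}

\begin{definition}[{Cumulant generating function \cite{AH21}}]
For $t\in\R$, let
\begin{equation}\label{eq:K}
  K_{g,\nu,\Xi}(t)=\inf\bigl\{\nu\bigl(\psi^\star(tg+\lambda)\bigr):
  \lambda\in\R,\ \{tg+\lambda>c\}\in\Xi\bigr\},
\end{equation}
with $\inf\emptyset=\infty$. Let $K_{g,\nu}(t)$ be the infimum of the same
integral over all $\lambda\in\R$.
\end{definition}

In \cite{AH21} the constraint is written
$\lambda+\esssup_\Xi(tg)\le\phi'(\infty)$, and $K_{g,\nu}$ is defined by putting
the $\nu$-null sets in place of $\Xi$. The latter agrees with our definition
because $\psi^\star$ is infinite beyond $c$.

We begin with the easy half of the generalization of \eqref{eq:gibbs}.

\begin{lemma}\label{lem:weak}
Let $\mu\in X^1$ satisfy $\di\mu\nu<\infty$, and let $t,\lambda\in\R$ be such
that $tg+\lambda\le c$ holds $\mu_s$-almost everywhere. Then
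\[
  t\bigl(\mu(g)-\nu(g)\bigr)-\di\mu\nu\le\nu\bigl(\psi^\star(tg+\lambda)\bigr).
\]
\end{lemma}

\begin{proof}
Put $h=tg+\lambda$. As $\mu$ and $\nu$ have the same mass, the left-hand side is
\[
  (\mu-\nu)(h)-\di\mu\nu=\nu\bigl(uh-\psi(u)\bigr)+\mu_s(h-c),
\]
where $\mu_s=0$ if $c=\infty$. The last term is non-positive, and
$uh-\psi(u)\le\psi^\star(h)$.
\end{proof}

\begin{proposition}\label{prop:main}
For every $t\in\R$,
\begin{equation}\label{eq:main}
  \sup_{\mu\in X^1}\bigl\{t\bigl(\mu(g)-\nu(g)\bigr)-\di\mu\nu\bigr\}
  =K_{g,\nu,\Xi}(t),
\end{equation}
and the infimum in \eqref{eq:K} is attained when it is finite.
\end{proposition}

\begin{proof}
Let $S\ge0$ be the supremum. Lemma~\ref{lem:weak} gives
$S\le K_{g,\nu,\Xi}(t)$, since sets in $\Xi$ are $\mu_s$-null. For the converse
we may assume $S<\infty$. To each $\mu$ in the convex set
$C=\{\mu\in X^+:\di\mu\nu<\infty\}$ attach the line
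\[
  \ell_\mu(\lambda)=(\mu-\nu)(tg+\lambda)-\di\mu\nu .
\]
Its slope is $\mu(\Omega)-1$, and its value at each $\lambda$ is concave in
$\mu$. If $\mu(\Omega)=1$, then $\ell_\mu\le S$ everywhere.

\medskip\noindent\emph{Choice of $\lambda$.}
Let $U_+$ (resp.\ $U_-$) be the set of points at which some line $\ell_\mu$ of
positive (resp.\ negative) slope exceeds $S$. These sets are open. They are
non-empty because $(1\pm a)\nu\in C$ for small $a>0$. They are also disjoint. If
$\lambda$ lay in both, a convex combination of the two witnessing measures would
be a measure $\mu\in C$ of mass $1$, and concavity would give
$\ell_\mu(\lambda)>S$. Since $\R$ is connected, some $\lambda$ lies in neither
set. For $h=tg+\lambda$, this says that
\begin{equation}\label{eq:free}
  (\mu-\nu)(h)-\di\mu\nu\le S\qquad\text{for all $\mu\in C$, of any mass.}
\end{equation}

\medskip\noindent\emph{This $\lambda$ satisfies the constraint in \eqref{eq:K}.}
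Otherwise $c<\infty$, and (A2) gives a non-zero $\sigma\in X^+$ carried by
$\{h>c\}$. The measure $\nu+n\sigma$ has $u\ge0$, so
$\di{\nu+n\sigma}\nu\le cn\,\sigma(\Omega)$ by \eqref{eq:psi}. Then
\eqref{eq:free} gives $n\,\sigma(h-c)\le S$ for all $n\ge1$, which is impossible
because $\sigma(h-c)>0$.

\medskip\noindent\emph{Its value in \eqref{eq:K} is at most $S$.}
Let $x_1=0,x_2,x_3,\dots$ list the rational points of the interval
$\dom\psi\subseteq[-1,\infty)$, together with any endpoints it contains. Since
$\psi$ is continuous inside this interval,
$\psi^\star(y)=\sup_i\{x_iy-\psi(x_i)\}$ for every $y$. Let $u_n(\omega)$ be the
first of $x_1,\dots,x_n$ at which $x_ih(\omega)-\psi(x_i)$ is largest. The
function $u_n$ is measurable and takes finitely many values in $\dom\psi$, so
$(1+u_n)\nu\in C$ by (A1). For this measure, \eqref{eq:free} reads
\[
  \nu\Bigl(\max_{i\le n}\{x_ih-\psi(x_i)\}\Bigr)\le S.
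\]
The integrands are non-negative, as $x_1=0$, and increase to $\psi^\star(h)$.
By monotone convergence, $\nu(\psi^\star(h))\le S$.
\end{proof}

\subsection{Derivation of the bound}

\begin{definition}
The \emph{optimal lower bound} for $g$ and $\nu$ is the function on $\R$ given
by
\[
  \LB_{g,\nu}(\eps)=\inf\{\di\mu\nu:\mu\in X^1,\ \mu(g)-\nu(g)=\eps\}.
\]
\end{definition}

\begin{theorem}[{\cite[Proposition~5.1.3 and Theorem~5.1.11]{AH21}}]
\label{thm:single}
We have $\LB_{g,\nu}^\star=K_{g,\nu,\Xi}$. The strong duality relation
\[
  \LB_{g,\nu}(\eps)=K_{g,\nu,\Xi}^\star(\eps)
\]
holds if and only if $\LB_{g,\nu}$ is lower semicontinuous at $\eps$. In
particular, it holds on the interior of $\dom\LB_{g,\nu}$.
\end{theorem}

\begin{proof}
Grouping the measures in \eqref{eq:main} by the value $\eps$ of
$\mu(g)-\nu(g)$ turns the left-hand side into
$\sup_\eps\{t\eps-\LB_{g,\nu}(\eps)\}$. This is the first claim, and it gives
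$K_{g,\nu,\Xi}^\star=\LB_{g,\nu}^{\star\star}$. The function $\LB_{g,\nu}$ is
non-negative, and it is convex because $\di\mu\nu$ is convex and
$\mu(g)-\nu(g)$ is affine on $X^1$. The remaining claims are the two facts about
convex functions on $\R$ recalled in Section~\ref{sec:prelim}.
\end{proof}

\section{Optimal bounds for integral probability metrics}\label{sec:ipm}

We now fix a non-empty class $\G$ of $X$-integrable functions and a non-empty
set $N\subseteq X^1$ of admissible measures.

\subsection{On the definition of the bound}

Let $\Delta_\G(\mu,\nu)=\sup_{g\in\G}(\mu(g)-\nu(g))$, which is $d_\G(\mu,\nu)$
when $\G=-\G$. Let $P$ be the set of pairs $(\mu,\nu)\in X^1\times N$ with
$\di\mu\nu<\infty$.

\begin{definition}
For real $\eps\ge0$, let
\begin{align*}
  \LB^{=}_{\G,N}(\eps)&=\inf\{\di\mu\nu:(\mu,\nu)\in P,\ \Delta_\G(\mu,\nu)=\eps\},\\
  \LB^{\ge}_{\G,N}(\eps)&=\inf\{\di\mu\nu:(\mu,\nu)\in P,\ \Delta_\G(\mu,\nu)\ge\eps\}.
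\end{align*}
For $\eps<0$, let $\LB^{=}_{\G,N}(\eps)=\LB^{=}_{-\G,N}(-\eps)$, and likewise
for $\LB^{\ge}_{\G,N}$. Let $K_{\G,N,\Xi}$ and $K_{\G,N}$ be the suprema of
$K_{g,\nu,\Xi}$ and $K_{g,\nu}$ over $(g,\nu)\in\G\times N$.
\end{definition}

The two bounds considered in \cite{AH21} are $\inf_{g,\nu}\LB_{g,\nu}$ and
$\LB^{=}_{\G,N}$, and Theorem~6.2.2 there states that both have conjugate
$K_{\G,N,\Xi}$. For the second this needs a proviso, because $\LB^{=}_{\G,N}$
ignores pairs with $\Delta_\G=\infty$.

\begin{example}\label{ex:infinite}
Take the Kullback--Leibler divergence on $\Omega=\{-1,1\}$. Let $X$ contain all
measures, let $N$ contain only the uniform measure $\nu$, and let
$\G=\{\omega\mapsto a\omega:a\in\R\}$. Then $\Delta_\G(\mu,\nu)=\infty$ for
every probability measure $\mu\ne\nu$. Hence $\LB^{=}_{\G,N}$ is infinite away
from $0$, and its conjugate is identically $0$. However,
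$K_{\G,N,\Xi}(t)=\sup_a\log\cosh(at)=\infty$ for $t\ne0$.
\end{example}

The next theorem shows that such pairs are the only obstruction, and that
$\LB^{\ge}_{\G,N}$ needs no proviso.

\subsection{Derivation of the bound}

\begin{theorem}[{cf.\ \cite[Theorem~6.2.2]{AH21}}]\label{thm:class}
We have
\[
  \Bigl(\inf_{g\in\G,\,\nu\in N}\LB_{g,\nu}\Bigr)^{\star}
  =K_{\G,N,\Xi}
  =\bigl(\LB^{\ge}_{\G,N}\bigr)^\star .
\]
Moreover, $(\LB^{=}_{\G,N})^\star=K_{\G,N,\Xi}$ on $[0,\infty)$ if $\Delta_\G$
is finite on $P$, and on $(-\infty,0]$ if $\Delta_{-\G}$ is finite on $P$.
\end{theorem}

\begin{proof}
The conjugate of an infimum is the supremum of the conjugates, so the first
equality follows from Theorem~\ref{thm:single}.

The functions $\LB^{\ge}_{\G,N}$ and $\LB^{=}_{\G,N}$ are non-negative and
vanish at $0$. Their conjugates therefore vanish at $t=0$, as does
$K_{\G,N,\Xi}$. Replacing $\G$ by $-\G$ if necessary, we may assume $t>0$, and
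then only $\eps\ge0$ matters in the conjugates. Thus
\begin{align*}
  \bigl(\LB^{\ge}_{\G,N}\bigr)^\star(t)
  &=\sup\{t\eps-\di\mu\nu:(\mu,\nu)\in P,\ \eps\in[0,\infty),\
    \eps\le\Delta_\G(\mu,\nu)\}\\
  &=\sup_{(\mu,\nu)\in P}\{t\Delta_\G(\mu,\nu)-\di\mu\nu\}
  =K_{\G,N,\Xi}(t).
\end{align*}
In the second step, pairs with $\Delta_\G<0$ may be included because they
contribute less than a pair $(\nu,\nu)$. The last step is the supremum of
\eqref{eq:main} over $g$ and $\nu$. If $\Delta_\G$ is finite on $P$, the same
computation with $\eps=\Delta_\G(\mu,\nu)$ applies to $\LB^{=}_{\G,N}$.
\end{proof}

In applications, the duality is usually invoked in the following form.

\begin{corollary}
Let $L:\R\to[0,\infty]$ be even, convex and lower semicontinuous with $L(0)=0$,
and put $L(\infty)=\sup L$. The following are equivalent:
\begin{enumerate}
  \item[(i)] $\di\mu\nu\ge L(d_\G(\mu,\nu))$ for all $\mu\in X^1$ and $\nu\in N$;
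  \item[(ii)] $\di\mu\nu\ge L(\mu(g)-\nu(g))$ for all $\mu\in X^1$, $\nu\in N$
    and $g\in\G$;
  \item[(iii)] $K_{\G,N,\Xi}\le L^\star$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $[0,\infty]$ the function $L$ is non-decreasing and left-continuous, so it
commutes with suprema. Hence (i) and (ii) are equivalent. Condition (ii) says
that $\LB_{g,\nu}\ge L$ for all $g$ and $\nu$, which gives (iii) by conjugation
and Theorem~\ref{thm:single}. Conversely, (iii) gives
$\LB_{g,\nu}\ge\LB_{g,\nu}^{\star\star}\ge L^{\star\star}=L$.
\end{proof}

Finally, when the reference measure is unrestricted, the constraint on $\lambda$
can be dropped.

\begin{theorem}[{cf.\ \cite[Theorem~6.2.9]{AH21}}]\label{thm:all}
If every $\nu\in X^1$ is admissible, then $K_{\G,X^1,\Xi}=K_{\G,X^1}$. For
$N=X^1$, the two preceding results therefore hold with $K_{\G,X^1}$ in place of
$K_{\G,N,\Xi}$.
\end{theorem}

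\begin{proof}
By definition $K_{\G,X^1}\le K_{\G,X^1,\Xi}$. For the converse, take $g\in\G$
and $\mu,\nu\in X^1$ with $\di\mu\nu<\infty$. For $0<\delta<1$, let
\[
  \nu_\delta=(1-\delta)\nu+\delta\mu=(1+\delta u)\nu+\delta\mu_s\in X^1 .
\]
Then $\mu\ll\nu_\delta$. Since $1+\delta u\ge1-\delta$, the inequalities
\eqref{eq:psi} give
\[
  \di\mu{\nu_\delta}
  =\nu\Bigl((1+\delta u)\,\psi\Bigl(\frac{(1-\delta)u}{1+\delta u}\Bigr)\Bigr)
   +\delta\,\psi\Bigl(\frac{1-\delta}{\delta}\Bigr)\mu_s(\Omega)
  \le(1-\delta)\di\mu\nu .
\]
As $\mu$ has no singular part with respect to $\nu_\delta$,
Lemma~\ref{lem:weak} applies to this pair for every $\lambda$. Therefore
\[
  K_{\G,X^1}(t)\ge K_{g,\nu_\delta}(t)
  \ge(1-\delta)\bigl[t\bigl(\mu(g)-\nu(g)\bigr)-\di\mu\nu\bigr].
\]
Let $\delta\to0$, take the supremum over $\mu$, $\nu$ and $g$, and use
\eqref{eq:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

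The original proof first develops the duality theory of the divergence on a
space of signed measures, and then specializes it. The proof above uses only one
consequence of that theory, the inequality \eqref{eq:free}, and obtains it
directly by mixing two measures. Table~\ref{tab:comparison} shows what becomes
of each of the original steps.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.56\textwidth}
                   >{\raggedright\arraybackslash}p{0.38\textwidth}@{}}
\toprule
Step in \cite{AH21} & Counterpart here\\
\midrule
Dual pairs and compatible topologies (Section~3.2) & Not needed\\
Rockafellar's theorem on conjugates of integral functionals (Proposition~4.2.4)
  & The best of $n$ constants, and monotone convergence\\
Extension to signed singular measures (Proposition~4.2.6)
  & The inequality $\psi(x)\le cx$, applied to $\nu+n\sigma$\\
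Lower semicontinuity of the divergence (Proposition~4.2.8) & Not needed\\
Fenchel duality in locally convex spaces (Proposition~4.3.2)
  & Connectedness of $\R$\\
Monotonicity of the bounds and comparison of their one-sided limits
  (Section~6.1) & An exchange of suprema\\
\bottomrule
\end{tabular}
\caption{The steps of the original proof and their replacements.}
\label{tab:comparison}
\end{table}

Another natural approach is to minimize over $\lambda$ in \eqref{eq:K} and read
off an optimal density $1+(\psi^\star)'(tg+\lambda)$. In the present generality
this calls for several extra arguments: $\psi^\star$ may have corners, the
minimum may lie on the boundary, and the resulting measure may fail to have unit
mass or to belong to $X$. The proof of Proposition~\ref{prop:main} meets none of
these cases, because it never looks for an optimal measure.

\end{document}
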